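\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lead}{\operatorname{lead}}

\title{Sharp rate of acceleration in finite populations\\ with non-local dispersal and an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integro-differential equations with a kernel of order $|z|^{-d-\alpha}$ and a weak Allee effect of order $\beta$ accelerate like $t^{\frac{\beta}{\alpha(\beta-1)}}$. This law is produced by densities that tend to zero, hence eventually by fractions of an individual. We determine, in every dimension, the law followed by the underlying population of individuals, and find that it is different however large the carrying capacity is. Apart from explicit corrections in low dimension, the level sets move at the sharp rate $t^{\frac{\beta+1}{\alpha\beta-d}}$ when $\frac d\beta<\alpha<1+\frac{d+1}\beta$. They move at most linearly for lighter tails, and faster than any power for heavier ones. Thus a finite population typically outruns the deterministic prediction by a power of time, and accelerates for kernels that admit travelling waves. The exception is reproduction by pairs on the line, where the threshold is $\alpha=\frac{3+\sqrt{17}}4$. A strong Allee effect, which prevents acceleration in the equation, gives the sharp rate $t^{\frac1{\alpha\beta-d}}$ when $d<\alpha\beta<d+1$. The proofs rest on a correlation estimate for the gatherings of migrants ahead of the front and on a recursion that only needs local survival.
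\end{abstract}

\section{Introduction}

This paper is about the spread of a population that disperses over long distances and in which $\beta\ge2$ individuals are needed for reproduction. The usual model for its density is
\begin{equation}\label{eq:pde}
\partial_tw=J*w-w+f(w),\qquad f(w)=b_0w^\beta(1-w)-\mu w .
\end{equation}
The Allee effect is \emph{weak} when $\mu=0$, and $f$ is then monostable. It is \emph{strong} when $\mu>0$, and $f$ is then bistable for small $\mu$.

We study the individual-based model behind \eqref{eq:pde}. At time $t$, each site $x$ of $\Z^d$ holds $\eta_t(x)\in\{0,\dots,N\}$ individuals, where the carrying capacity $N$ is fixed. The rules are as follows.
\begin{itemize}
\item Each individual jumps by $z$ at rate $J(z)$. It is lost if it lands on a site that already holds $N$ individuals.
\item Each individual dies at rate $\mu\ge0$.
\item A site holding $n$ individuals gains one by birth at rate $b(n)$.
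\end{itemize}
Throughout, $|\cdot|$ is the supremum norm and $Q_L:=\{x\in\Z^d:|x|\le L\}$.

\begin{hyp}\label{hyp:J}
The kernel $J$ is a symmetric probability on $\Z^d\setminus\{0\}$, and there are $\alpha>0$ and $\mathcal J_0\ge1$ such that $\mathcal J_0^{-1}|z|^{-d-\alpha}\le J(z)\le\mathcal J_0|z|^{-d-\alpha}$ for all $z\neq0$.
\end{hyp}

The exponent $\alpha$ is the one written $2s$ in \cite{BCL}.

\begin{hyp}\label{hyp:b}
The integers $\beta$ and $N$ satisfy $2\le\beta<N$, and $b(n)>0$ if and only if $\beta\le n<N$.
\end{hyp}

The main example is
\begin{equation}\label{eq:bN}
b(n)=b_0N^{1-\beta}\,n(n-1)\cdots(n-\beta+1)\Big(1-\frac nN\Big),\qquad b_0>0 .
\end{equation}
For this choice, \eqref{eq:pde} on $\Z^d$ is the limit equation for $\eta_t/N$ as $N\to\infty$ on bounded time intervals. The equation on $\mathbb R^d$ is reached by refining the lattice, and Hypothesis \ref{hyp:J} allows any mesh size.

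\begin{hyp}\label{hyp:init}
The initial population is finite and deterministic, and some site holds at least $\beta$ individuals.
\end{hyp}

Lower bounds require the population to be able to persist. Let $\PP_*$ be the law of the process started from $\beta$ individuals at the origin.

\begin{hyp}\label{hyp:V}
The population is viable, in the sense that $c_0:=\inf_{t\ge0}\PP_*(\eta_t(0)\ge\beta)>0$.
\end{hyp}

Theorem \ref{thm:large} below shows that this holds for \eqref{eq:bN} when $N$ is large and $\mu$ is zero or small.

We follow the invasion through the mean density $u(t,x):=\EE[\eta_t(x)]/N$. Its level set of height $\lambda$ has inner and outer radii
\[
x^-_\lambda(t):=\min\{|x|:u(t,x)<\lambda\},\qquad x^+_\lambda(t):=\max\{|x|:u(t,x)\ge\lambda\},
\]
and $x^-_\lambda\le x^+_\lambda+1$. We also use the \emph{colonisation time} of a site and the \emph{range} of the population,
\[
T(x):=\inf\{t\ge0:\eta_t(x)\ge\beta\},\qquad\rho(t):=\max\{|x|:T(x)\le t\}.
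\]

\subsection*{Existing works and previous results}

Without an Allee effect, algebraic tails make the deterministic level sets move exponentially fast, as shown by Garnier \cite{Gar} and by Cabr\'e and Roquejoffre \cite{CR}. With a weak Allee effect, Gui and Huan \cite{GH} and Alfaro and Coville \cite{AC} found that travelling waves exist exactly when $\alpha\ge\frac\beta{\beta-1}$. Below this threshold, after the bounds of \cite{AC,CGZ}, Bouin, Coville and Legendre \cite{BCL} proved for general kernels on the real line that
\begin{equation}\label{eq:det}
x_\lambda(t)\asymp t^{\frac\beta{\alpha(\beta-1)}} .
\end{equation}
Zhang and Zlato\v s \cite{ZZ} obtained the same law for the fractional Laplacian in all dimensions, including for localised data. With a strong Allee effect there are travelling waves even for very heavy tails \cite{GZ,BC}, and no acceleration.

The front in \eqref{eq:det} is pulled by densities of order $t^{-1/(\beta-1)}$. After a time of order $N^{\beta-1}$ these amount to less than one individual per site. It is therefore natural to ask whether a population actually follows \eqref{eq:det}.

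In the absence of an Allee effect, discreteness is known to slow invasions down. For local dispersal this is the Brunet--Derrida correction \cite{BD,MMQ}. For heavy tails the effect is much larger, as Mollison \cite{Mol} discovered; see also \cite{HF,JS,BDKT}. Chatterjee and Dey \cite{CD} proved that long-range first-passage percolation grows like a stretched exponential for $\alpha<d$, like $t^{1/(\alpha-d)+o(1)}$ for $d<\alpha<d+1$, and linearly for $\alpha>d+1$. Related results for the frog model are due to Angel, Hermon and Shi \cite{AHS}. In all these models a single migrant can found a colony.

The closest cooperative model that we know of is complex contagion on Kleinberg's planar random graph. Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck \cite{EGGS} separated polylogarithmic from polynomial spreading times there. One of their thresholds corresponds to our value $\alpha=d/\beta$. We are not aware of an earlier spreading rate for a population of moving individuals with both heavy tails and an Allee effect.

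\subsection*{Statement of the main results}

Let $p_t$ be the transition kernel of the random walk with jump rates $J$, and set
\[
G(t):=1+\int_0^tp_r(0)^{\beta-1}\,dr,\qquad
\Phi(t):=\begin{cases}t^{\beta+1}/G(t)&\text{if }\mu=0,\\ t&\text{if }\mu>0.\end{cases}
\]
For $\alpha>d/\beta$, define $X(t):=\Phi(t)^{\frac1{\alpha\beta-d}}$. Finally, let
\[
\alpha_c:=\begin{cases}
1+\frac{d+1}\beta&\text{if $\mu=0$ and }(d,\beta)\ne(1,2),\\[2pt]
\frac{3+\sqrt{17}}4&\text{if $\mu=0$ and }(d,\beta)=(1,2),\\[2pt]
\frac{d+1}\beta&\text{if }\mu>0 .
\end{cases}
\]

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:J}--\ref{hyp:V}. There is $\lambda_0>0$ such that, for every $\lambda\in(0,\lambda_0]$, the following holds for large $t$.\footnote{We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on $d$, $J$, $N$, $b$, $\mu$ and $\eta_0$, and on $\lambda$ when it is shown as a subscript. They never depend on time.}
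\begin{enumerate}
\item[(i)] If $\frac d\beta<\alpha<\alpha_c$, then $X(t)/t\to\infty$ and
\[
x^\pm_\lambda(t)\asymp_\lambda X(t).
\]
\item[(ii)] If $\alpha>\alpha_c$, then $x^\pm_\lambda(t)\lesssim t$. If $\alpha=\alpha_c$, then $x^\pm_\lambda(t)\le t^{1+o(1)}$.
\item[(iii)] If $\alpha=\frac d\beta$, then $\log x^\pm_\lambda(t)\asymp(\log t)^2$.
\item[(iv)] If $\alpha<\frac d\beta$, then $t^{\nu_1}\le\log x^\pm_\lambda(t)\le t^{\nu_2}$ for some $0<\nu_1\le\nu_2<1$.
\end{enumerate}
\end{thm}

The second result removes the viability assumption for large populations and describes individual realisations. Let $\mathcal I$ be the event that, at arbitrarily large times, some site holds at least $\beta$ individuals. Outside $\mathcal I$ the range stays bounded.

\begin{thm}\label{thm:large}
Assume Hypotheses \ref{hyp:J} and \ref{hyp:init}, and let $b$ be given by \eqref{eq:bN}. There is $\mu_0>0$, independent of $N$, such that the following holds for each $\mu\in[0,\mu_0]$ and all large enough $N$.
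\begin{enumerate}
\item[(i)] Hypothesis \ref{hyp:V} is satisfied, $\PP(\mathcal I)>0$, and $x^\pm_\lambda(t)\gtrsim t$ for small $\lambda$. Hence $x^\pm_\lambda(t)\asymp t$ if $\alpha>\alpha_c$, and $x^\pm_\lambda(t)=t^{1+o(1)}$ if $\alpha=\alpha_c$.
\item[(ii)] If $\frac d\beta<\alpha<\alpha_c$, then
\[
\lim_{A\to\infty}\liminf_{t\to\infty}\PP\big(A^{-1}X(t)\le\rho(t)\le AX(t)\,\big|\,\mathcal I\big)=1 .
\]
If $\alpha>\alpha_c$, the same is true with $t$ in place of $X(t)$.
\end{enumerate}
\end{thm}

Table \ref{tab} lists the order of $X$ in all the cases covered by Theorem \ref{thm:main}(i).

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
Allee effect&parameters&order of $X(t)$\\\hline
weak&$d(\beta-1)>\min(\alpha,2)$&$t^{\frac{\beta+1}{\alpha\beta-d}}$\\
weak&$(d,\beta)=(1,2)$, $\alpha=1$&$t^3/\log t$\\
weak&$(d,\beta)=(1,2)$, $\alpha>1$&$t^{\frac{2\alpha+1}{\alpha(2\alpha-1)}}$\\
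weak&$(d,\beta)=(2,2)$, $\alpha=2$&$(t^3/\log\log t)^{\frac12}$\\
weak&$(d,\beta)=(2,2)$, $\alpha>2$&$(t^3/\log t)^{\frac1{2\alpha-2}}$\\
strong&all&$t^{\frac1{\alpha\beta-d}}$
\end{tabular}
\caption{The rate of acceleration for $d/\beta<\alpha<\alpha_c$.}\label{tab}
\end{table}

The comparison with the deterministic rates recalled above has three parts, none of which depends on how large $N$ is.
\begin{itemize}
\item With a weak Allee effect and $(d,\beta)\ne(1,2)$, one has $\alpha_c>\frac\beta{\beta-1}$, and $X$ exceeds \eqref{eq:det} by a power of $t$. For reproduction by pairs in the plane with $\alpha=\frac32$, the equation predicts $t^{4/3}$ and the population spreads like $t^3$.
\item With a weak Allee effect and $(d,\beta)=(1,2)$, the population is faster than \eqref{eq:det} for $\alpha<\frac32$ and slower for $\frac32<\alpha<2$. For $\frac{3+\sqrt{17}}4<\alpha<2$, the equation accelerates and the population does not.
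\item A strong Allee effect does not stop the acceleration of a viable population when $\alpha<\frac{d+1}\beta$.
\end{itemize}

\subsection*{Comments on the strategy}

The rate can be guessed as follows when $\mu=0$. During a time $t$, a colony of radius $R$ creates a density $tR^{-\alpha}$ of isolated migrants at distance $R$. The total time that $\beta$-tuples of these migrants spend together is about $R^dt(tR^{-\alpha})^\beta$. A tuple that meets at all stays together for a total time of order $G(t)$. So the number of new colonies is about $\Phi(t)R^{d-\alpha\beta}$, which equals one for $R=X(t)$. The function $G$ is unbounded exactly when $\beta\le1+\min(\alpha,2)/d$, that is, up to the Fujita exponent of the equation \cite{Alf}.

The upper bound is the main difficulty. Colonies help each other, since the founders of a new one may come from different places. Moreover, when $\mu=0$ the migrants accumulate ahead of the front. We fix a reference speed $v$ and attach to each colonised site its \emph{lead} over everything that could be reached at speed $v$ from earlier colonies. A positive lead forces $\beta$ individuals to enter a space-time cone and to meet for the first time at its top. The pieces of trajectories used by different sites are disjoint. A correlation estimate then shows that the leads are no more frequent than the points of a Poisson process. They are summed scale by scale, by a counting argument from the theory of greedy paths \cite{CGGK,GM}. For $\alpha\le d/\beta$ we adapt instead a recursion of Trapman \cite{Tra} and Biskup \cite{Bis}.

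For the lower bound, we join a box around the origin to a box around the target by one founding event, and iterate. This two-box scheme is classical for long-range models, see \cite{CD,EGGS}. Two points are added here. The meetings of migrants are counted by a second moment argument that produces the factor $G$. Also, viability alone restores a fixed probability of success at each scale, which gives the exact order of growth.

\subsection*{Further comments and structure of the paper}

The results are not sharp in two places. We do not find the exponent in Theorem \ref{thm:main}(iv), nor the correction to linear growth at $\alpha=\alpha_c$. We also do not estimate the time, which grows with $N$, at which the deterministic behaviour gives way to the one described here.

Section \ref{sec:prelim} contains estimates on the dispersal and the correlation estimate. Section \ref{sec:strategy} sets up the method for the upper bounds, which are proved in Section \ref{sec:upper}. The lower bounds are proved in Section \ref{sec:lower}, and Theorem \ref{thm:large} in Section \ref{sec:large}. The letters $c$ and $C$ denote positive constants that may change from line to line.

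\section{Tails and correlation estimates}\label{sec:prelim}

\subsection{About the dispersal walk}

Let $S$ be the walk with jump rates $J$ started at $0$, and let $S^*_t:=\sup_{r\le t}|S_r|$. Its symbol $\sum_zJ(z)(1-\cos k\cdot z)$ is positive on $[-\pi,\pi]^d\setminus\{0\}$. Near $0$ it has order $|k|^\alpha$, $|k|^2\log(1/|k|)$ or $|k|^2$, according to whether $\alpha<2$, $\alpha=2$ or $\alpha>2$. By Fourier inversion, $p_t(x)\le p_t(0)$, the function $p_t(0)$ is nonincreasing, and for large $t$ it has order $t^{-d/\alpha}$, $(t\log t)^{-d/2}$ or $t^{-d/2}$ respectively.

Hence $G(t)$ has the order of $t^g$ times a power of $\log t$ or of $\log\log t$, where
\[
g:=\Big(1-\frac{d(\beta-1)}{\min(\alpha,2)}\Big)_+\in\Big[0,\frac12\Big].
\]
Note that $g>0$ only if $(d,\beta)=(1,2)$ and $\alpha>1$. Put $\phi:=\beta+1-g$ if $\mu=0$, and $\phi:=1$ if $\mu>0$. For $\alpha>d/\beta$,
\[
X(t)=t^{\gamma+o(1)},\qquad\gamma:=\frac\phi{\alpha\beta-d},
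\]
and $\gamma-1$ has the sign of $\alpha_c-\alpha$. In the exceptional case, the equation $\gamma=1$ reads $2\alpha^2-3\alpha-1=0$. We shall also use that
\begin{equation}\label{eq:gamma}
\gamma>\max(1,1/\alpha)\qquad\text{if $\mu=0$ and }d/\beta<\alpha<\alpha_c .
\end{equation}
Since $G$ is positive, increasing and concave,
\begin{equation}\label{eq:doubling}
K\Phi(t)\le\Phi(Kt)\le K^{\beta+1}\Phi(t)\qquad\text{for }K\ge1 .
\end{equation}

\begin{lem}\label{lem:tail}
For every $c>0$ there is $C$ such that $\PP(S^*_t>L)\le CtL^{-\alpha}$ for all $t\ge1$ and $L\ge ct$.
\end{lem}

\begin{proof}
A jump longer than $L$ occurs before time $t$ with probability at most $CtL^{-\alpha}$. The other jumps form a martingale with variance at most $Ct\sum_{|z|\le L}|z|^2J(z)$. For $\alpha<2$, Doob's inequality gives the claim.

For $\alpha\ge2$, set $m:=\lceil2\alpha\rceil$. The same argument gives $\PP(S^*_t>L/2m)\le CtL^{-3/2}\le CL^{-1/2}$. If $S^*_t>L$ and no jump exceeds $L/2m$, the walk makes $m$ successive displacements larger than $L/2m$. By the strong Markov property, $\PP(S^*_t>L)\le CtL^{-\alpha}+(CL^{-1/2})^m\le CtL^{-\alpha}$.
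\end{proof}

From now on, $S^1,\dots,S^\beta$ are independent walks with jump rates $J$, where $S^1_0$ has law $J$ and the others start at $0$. Let $H$ be the first time at which all of them are on the same site.

\begin{lem}\label{lem:H}
For all $t>0$, one has $\PP(H\ge t/2)\le2/G(t)$.
\end{lem}

\begin{proof}
Start $\beta$ independent walks at $0$ and decompose according to the last time before $t/2$ at which they are all together. This gives
\[
\beta\,\PP(H\ge t/2)\int_0^{t/2}\sum_xp_r(x)^\beta\,dr\le1 .
\]
By Jensen's inequality, $\sum_xp_r(x)^\beta\ge p_{2r}(0)^{\beta-1}$. Hence $\PP(H\ge t/2)(G(t)-1)\le1$, and the claim follows.
\end{proof}

\subsection{The comparison principle}

The process can be built from independent Poisson clocks attached to the sites. For each site $x$ and each $i\in\{1,\dots,N\}$, take a jump clock of rate $J(z)$ for every $z$, and a death clock of rate $\mu$. These act when $\eta(x)\ge i$. Take also a birth clock of rate $b(i)$, which acts when $\eta(x)=i$. The total rate is at most proportional to the population, so there is no explosion.

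Every clock preserves the pointwise order between two configurations. Thus adding individuals initially can only increase the process, and removing those that leave a given set can only decrease it. Together with the strong Markov property, this lets us restart from $\beta$ individuals at any site that holds at least that many.

\subsection{A correlation estimate for trajectories}

A \emph{leg} $\omega$ is a sequence of sites $x_0,\dots,x_n$, with $n\ge1$, together with jump times $0<r_1<\dots<r_n$. We write $r(\omega):=r_1$. The measure $d\omega$ is obtained by summing $\prod_iJ(x_i-x_{i-1})\,dr_i$ over $n$ and over the sites.

Consider legs $\omega_1,\dots,\omega_m$ with end times $e_1,\dots,e_m$. Each $e_a$ is a given measurable function of $(\omega_1,\dots,\omega_m)$, not smaller than the last jump time of $\omega_a$. The family is \emph{realised} if there are individuals $\iota_1,\dots,\iota_m$ such that:
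\begin{itemize}
\item $\iota_a$ is alive throughout $[r(\omega_a),e_a]$, and its jumps in this interval are exactly those of $\omega_a$;
\item intervals assigned to the same individual are disjoint.
\end{itemize}

\begin{prop}\label{prop:legs}
For every measurable $F\ge0$,
\[
\EE\sum_{(\omega_1,\dots,\omega_m)\text{ realised}}F(\omega_1,\dots,\omega_m)\le\int F(\omega_1,\dots,\omega_m)\prod_{a=1}^mNe^{-(1+\mu)(e_a-r(\omega_a))}\,d\omega_a .
\]
\end{prop}

\begin{proof}
We use another construction of the process. Label the individuals by order of appearance. Give each label its own Poisson clock on $[0,\infty)$, which orders a jump by $z$ at rate $J(z)$ and death at rate $\mu$, and which is ignored while the label is not alive. Births are driven by site clocks as before.

The sum on the left is bounded by a sum over the labels $\iota_a$ and over distinct points of their clocks. The multivariate Mecke formula \cite[Theorem 4.4]{LP} turns the sum over points into an integral against $\prod_ad\omega_a$, with the jumps of the legs added to the clocks. The original clock of $\iota_a$ must be silent on $[r(\omega_a),e_a]$ for every $a$. By the disjointness condition, this has probability $\prod_ae^{-(1+\mu)(e_a-r(\omega_a))}$. Given this event, the process has the law obtained from unconditioned clocks by overwriting the clock of $\iota_a$ on $[r(\omega_a),e_a]$ with the jumps of $\omega_a$.

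Fix the legs and the unconditioned clocks. It remains to count the sequences $(\iota_a)$ for which, in the overwritten process, each $\iota_a$ is at the starting site of $\omega_a$ just before time $r(\omega_a)$. Order the legs by increasing $r(\omega_a)$. Before time $r(\omega_a)$, the overwritten process depends only on $\iota_1,\dots,\iota_{a-1}$. Once these labels are chosen, there are at most $N$ possible values for $\iota_a$. So there are at most $N^m$ sequences.
\end{proof}

\section{Strategy for the upper bounds}\label{sec:strategy}

In this section and the next, Hypothesis \ref{hyp:V} is not used. By comparison, we may assume that every site of $I:=\{x:\eta_0(x)>0\}$ is initially full, so that $T=0$ on $I$. Every individual then begins its life on a site that is already colonised.

Fix a time $t\ge2$ and a speed $v\ge1$ such that $R:=vt\ge\rho(0)$. The constants below depend on neither $t$ nor $v$.

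\subsection{Leads and gatherings}

For a site $y\notin I$ with $T(y)\le t$, define
\[
\lead(y):=\min\big\{|y-x|-v(T(y)-T(x)):T(x)<T(y)\big\}.
\]
Choose a minimiser $x$ and call it the \emph{predecessor} of $y$. Set $h_0:=0$ and $h_j:=2^{j-1}$ for $j\ge1$. The site $y$ is of \emph{class} $j$ if $h_j<\lead(y)\le2^j$.

For the walks of Lemma \ref{lem:H}, let $\sigma_a:=\inf\{\sigma\ge0:|S^a_\sigma|>h_j+v\sigma\}$, and put
\[
\Lambda_j:=\beta N^\beta\,\EE\Big[e^{-\mu(\sigma_1+\dots+\sigma_\beta)};\ \max_a\sigma_a\le t,\ H\ge\min_a\sigma_a\Big].
\]

\begin{lem}\label{lem:poisson}
Let $E\subset(\Z^d\times[0,t])^m$ be measurable, with volume $|E|$ for the counting and Lebesgue measures. The expected number of sequences of distinct sites $y_1,\dots,y_m$ of class $j$ such that $(y_i,T(y_i))_{i\le m}\in E$ is at most $\Lambda_j^m|E|$.
\end{lem}

\begin{proof}
Let $y$ be of class $j$, let $r:=T(y)$, and consider the cone
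\[
\mathcal K:=\{(x,r'):0\le r'\le r,\ |x-y|\le h_j+v(r-r')\}.
\]
By the definition of the lead,
\begin{equation}\label{eq:empty}
T(x)\le r'<r\quad\Longrightarrow\quad(x,r')\notin\mathcal K .
\end{equation}
No birth occurs at $y$ before it is colonised. So at time $r$ one individual jumps onto $y$ and joins $\beta-1$ others. By \eqref{eq:empty}, each of these $\beta$ individuals began its life outside $\mathcal K$. The sections of $\mathcal K$ shrink with time, so the cone can only be entered by a jump. Keep the trajectory of each individual from its last entrance up to time $r$. This gives $\beta$ legs with end time $r$ such that:
\begin{enumerate}
\item[(a)] they all end at $y$, and the latest of their jumps occurs at time $r$;
\item[(b)] each enters $\mathcal K$ by its first jump and stays in $\mathcal K$ until time $r$;
\item[(c)] at no time before $r$ at which they have all started are they on a common site.
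\end{enumerate}
Property (c) follows from \eqref{eq:empty}. Call such a $\beta$-tuple of legs a \emph{gathering} at $(y,r)$.

Suppose that one individual takes part in the gatherings of two sites $y'$ and $y$, with $T(y')<T(y)$. It passes through $(y',T(y'))$, which lies outside the cone of $y$ by \eqref{eq:empty}. So its leg for $y$ starts after its leg for $y'$ has ended. Distinct sites outside $I$ have distinct colonisation times. Therefore the $m\beta$ legs attached to $y_1,\dots,y_m$ form a realised family.

By Proposition \ref{prop:legs}, it remains to show that the gatherings at $y$ with time in $dr$ have mass at most $\Lambda_j\,dr$ for the measure $\prod_aNe^{-(1+\mu)(r-r(\omega_a))}d\omega_a$. There are $\beta$ choices for the leg that jumps last; give it the index $1$. Read the legs backwards from $(y,r)$. Since $J$ is a symmetric probability, $e^{-(r-r(\omega_a))}d\omega_a$ is, for $a\ge2$, the probability that $y+S^a$ begins with the reversed jumps of $\omega_a$. The same holds for $a=1$, where the last jump provides the factor $dr$ and the law of $S^1_0$. Condition (b) says that $r-r(\omega_a)=\sigma_a$, and condition (c) gives $H\ge\min_a\sigma_a$. This yields the bound $\Lambda_j\,dr$.
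\end{proof}

\subsection{Estimating $\Lambda_j$}

\begin{lem}\label{lem:intensity}
Write $\ell:=2^j$. If $\mu>0$, then $\Lambda_j\le C\ell^{-\alpha\beta}$. If $\mu=0$, then for any $\theta_1,\theta_2\in(0,\alpha]$ there is $C$ such that
\begin{equation}\label{eq:intensity}
\Lambda_j\le C\ell^{-\alpha\beta}\Big(1+\Big(\frac\ell v\Big)^{\theta_1}\sum_n\frac{n^{1-\theta_1}}{G(n)}\Big)\Big(1+\Big(\frac\ell v\Big)^{\theta_2}\sum_nn^{1-\theta_2}\Big)^{\beta-1},
\end{equation}
where $n$ runs over the powers of two in $[2,2t)$.
\end{lem}

\begin{proof}
Since $\Lambda_0\le\beta N^\beta$, we may assume $j\ge1$, so that $h_j=\ell/2$. For each integer $n\ge1$, Lemma \ref{lem:tail} and the tail of $S^1_0$ give $\PP(n-1\le\sigma_a\le n)\le Cn(\ell+n)^{-\alpha}$. If $\mu>0$, summing over $n$ gives $\EE e^{-\mu\sigma_a}\le C\ell^{-\alpha}$, and the first claim follows by independence.

Let $\mu=0$. Cover $[0,t]$ by the blocks $I_1:=[0,1]$ and $I_n:=[n/2,n]$, with $n$ as in the statement. Set $\kappa:=\min(\theta_1,\theta_2)/\alpha$ and
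\[
L_n:=c\,\ell\max\big\{(vn/\ell)^\kappa,\ vn/\ell\big\}.
\]
These numbers grow geometrically. We can thus fix $c$ so small that $L_2+L_4+\dots+L_n\le\ell/4+vn/2$ for all $n$.

Call $I_1$ \emph{bad} for $S^a$ if $\sup_{I_1}|S^a|>\ell/4$. For $n\ge2$, call $I_n$ bad for $S^a$ if $\sup_{I_n}|S^a-S^a_{n/2}|>L_n$. The first event has probability at most $C\ell^{-\alpha}$. Since $L_n\ge cn$, Lemma \ref{lem:tail} bounds the probability of the second by
\begin{equation}\label{eq:bad}
CnL_n^{-\alpha}\le C\ell^{-\alpha}\,n\Big(\frac\ell{vn}\Big)^{\theta_i},\qquad i=1,2 .
\end{equation}
By the choice of $c$, the time $\sigma_a$ cannot occur before the first bad block of $S^a$.

On the event defining $\Lambda_j$, each walk $S^a$ therefore has a first bad block $I_{n_a}$. Let $n_*:=\min_an_a$. If $n_*\ge2$, then $H\ge n_*/2$. This last event is determined by the walks up to time $n_*/2$, whereas the events ``$I_{n_a}$ is bad for $S^a$'' are determined by later increments. So for fixed $(n_a)$ these $\beta+1$ events are independent, and Lemma \ref{lem:H} contributes a factor $2/G(n_*)$. Use \eqref{eq:bad} with $\theta_1$ for one walk that attains the minimum and with $\theta_2$ for the others. Summing over $(n_a)$ gives \eqref{eq:intensity}.
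\end{proof}

\subsection{From the leads to the range}

Define
\[
\eps_j:=2^{jd}\min(2^j/v,\,t)\,\Lambda_j .
\]
Up to a constant, this bounds the mean number of sites of class $j$ that appear in a box of side $2^j$ while a front of speed $v$ crosses it.

\begin{prop}\label{prop:chain}
There is a constant $C_1$ with the following property. If positive numbers $a_j\ge\eps_j^{1/(d+2)}$ satisfy $\sum_{j\ge0}a_j\le1$, then
\[
\PP(\rho(t)>3R)\le C_1\sum_{j\ge0}(C_1a_j)^{m_j},\qquad m_j:=\lceil a_jR2^{-j}\rceil .
\]
In particular, $\PP(\rho(t)>3R)\le C\sum_j\eps_j^{1/(d+2)}$.
\end{prop}

\begin{proof}
Suppose that a site outside $Q_{3R}$ is colonised by time $t$. Following predecessors, we get a chain $y_0\in I,y_1,y_2,\dots$ that leads to it, with increasing colonisation times and
\[
|y_i-y_{i-1}|=v(T(y_i)-T(y_{i-1}))+\lead(y_i).
\]
The positive leads along the chain add up to more than $R$. Stop the chain at the first index at which their sum exceeds $R$.

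\paragraph*{The stopped chain contains a site of class $j$ with $2^j>R$.}
This site has norm at most $3R+2^j\le4\cdot2^j$. By Lemma \ref{lem:poisson}, such a site exists with probability at most $C2^{jd}t\Lambda_j=C\eps_j\le Ca_j$. For these $j$ one has $m_j=1$.

\paragraph*{All its classes satisfy $2^j\le R$.}
The stopped chain then has total length at most $3R$. Since $\sum_ja_j\le1$, there is a class $j$ that appears more than $a_jR2^{-j}$ times, hence at least $m:=m_j$ times. The first $m$ sites of this class form a path of length at most $3R$ starting from $I$. As $m\le2R$, the number of such paths is at most
\[
|I|\,e^{3m}\Big(\sum_{z\in\Z^d}e^{-m|z|/R}\Big)^m\le|I|\big(C(R/m)^d\big)^m .
\]
The increasing sequences of $m$ times in $[0,t]$ have volume at most $(et/m)^m$. By Lemma \ref{lem:poisson}, the probability of this case for the given $j$ is at most
\[
|I|\Big(\frac{CR^dt\Lambda_j}{m^{d+1}}\Big)^m\le|I|\Big(\frac{C\eps_j}{a_j^{d+1}}\Big)^m\le|I|(Ca_j)^m .
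\]
Summing over $j$ proves the first bound. The second follows by taking $a_j=\eps_j^{1/(d+2)}$ when the sum of these numbers is small, and it is trivial otherwise.
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{thm:main}}\label{sec:upper}

We first bound the range in each regime, and then pass to the mean density.

\subsection{The region $d/\beta<\alpha<\alpha_c$}

\begin{prop}\label{prop:up1}
For every $A\ge1$, one has $\limsup_{t\to\infty}\PP(\rho(t)>3AX(t))\le CA^{-\frac{\alpha\beta-d}{d+2}}$.
\end{prop}

\begin{proof}
Take $R:=AX(t)$, so that $v=t^{\gamma-1+o(1)}$ and $\Phi(t)R^{d-\alpha\beta}=A^{d-\alpha\beta}$. Suppose first that $\mu=0$. If $\theta_1<1-g$ and $\theta_2<1$, the sums in \eqref{eq:intensity} have the order of their last terms, and so
\begin{equation}\label{eq:lastterms}
\Lambda_j\le C\ell^{-\alpha\beta}\Big(1+\frac t{G(t)}\Big(\frac\ell R\Big)^{\theta_1}\Big)\Big(1+t\Big(\frac\ell R\Big)^{\theta_2}\Big)^{\beta-1}.
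\end{equation}

\paragraph*{When $\ell\le R$.}
By \eqref{eq:gamma}, and because $g=0$ when $\alpha\le1$, we can choose $\theta_1<\min(\alpha,1-g)$ and $\theta_2<\min(\alpha,1)$ such that $\gamma\theta_1>1-g$ and $\gamma\theta_2>1$. Let $\Psi(\ell)$ be $\ell^{d+1}/v$ times the right-hand side of \eqref{eq:lastterms}. Then $\eps_j\le\Psi(2^j)$ and, for large $t$,
\[
\Psi(1)\le C/v,\qquad\Psi(R)\le C\Phi(t)R^{d-\alpha\beta}=CA^{d-\alpha\beta}.
\]
The function $\Psi$ is a sum of at most $2\beta$ positive multiples of powers of $\ell$, whose exponents do not depend on $t$ or $A$. Terms with a nonpositive exponent are bounded by $\Psi(1)$. The other terms form geometric sequences bounded by $\Psi(R)$. Hence
\[
\sum_{2^j\le R}\eps_j^{\frac1{d+2}}\le Cv^{-\frac1{d+2}}\log R+CA^{-\frac{\alpha\beta-d}{d+2}},
\]
and the first term tends to $0$ as $t\to\infty$.

\paragraph*{When $\ell>R$.}
Use \eqref{eq:lastterms} with $\theta_1=\theta_2=\theta<\min(\frac12,\alpha-\frac d\beta)$. This gives
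\[
\eps_j\le CA^{d-\alpha\beta}(\ell/R)^{d-\alpha\beta+\beta\theta}.
\]
The exponent is negative, so these classes contribute at most $CA^{-\frac{\alpha\beta-d}{d+2}}$ to $\sum_j\eps_j^{1/(d+2)}$.

If $\mu>0$, the same computation applies with both brackets in \eqref{eq:lastterms} replaced by $1$. Proposition \ref{prop:chain} concludes the proof.
\end{proof}

\subsection{The region $\alpha\ge\alpha_c$}

\begin{prop}\label{prop:up2}
If $\alpha>\alpha_c$, there is a constant $v$ such that $\PP(\rho(t)>3vt)\to0$. If $\alpha=\alpha_c$, then $\PP(\rho(t)>3t^{1+\chi})\to0$ for every $\chi>0$.
\end{prop}

\begin{proof}
We claim that, for every small $\delta>0$,
\begin{equation}\label{eq:epslin}
\eps_j\le C_\delta\,v^{-1}\ell^{\,\phi+d-\alpha\beta+\delta}\min(1,R/\ell).
\end{equation}
For $\mu>0$ this is immediate from Lemma \ref{lem:intensity}. For $\mu=0$ we have $\alpha>1$, so we may take $\theta_1=1-g+\delta/\beta$ and $\theta_2=1+\delta/\beta$ in \eqref{eq:intensity}. Both sums are then bounded. As $v\ge1$, we get $\Lambda_j\le C_\delta\ell^{-\alpha\beta+\beta-g+\delta}$, which is \eqref{eq:epslin}.

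If $\alpha>\alpha_c$, fix $\delta$ so that the exponent in \eqref{eq:epslin} is negative, and write it as $-(d+2)\delta'$. Put $a_j:=c2^{-\delta'j}$, with $c$ so small that $\sum_ja_j\le1$ and $C_1c<1$. Proposition \ref{prop:chain} applies if $v$ is a large constant. Each term $(C_1a_j)^{m_j}$ is at most $C_1a_j$ and tends to $0$ as $t\to\infty$. So their sum tends to $0$.

If $\alpha=\alpha_c$, the exponent equals $\delta$, and $\sum_j\eps_j^{1/(d+2)}\le C_\delta(R^\delta/v)^{1/(d+2)}$. With $v=t^\chi$ and $\delta<\chi/(1+\chi)$, this tends to $0$.
\end{proof}

\subsection{The region $\alpha\le d/\beta$}

Here we can afford to lose powers of $t$. Set $q:=d+\alpha\beta\in(d,2d]$.

\begin{prop}\label{prop:up3}
If $\alpha<d/\beta$, then $\PP(\log\rho(t)>t^{\nu_2})\to0$ for every $\nu_2>\log_2(2d/q)$. If $\alpha=d/\beta$, then $\PP(\log\rho(t)>C(\log t)^2)\to0$ for some $C$.
\end{prop}

\begin{proof}
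Attach to each site $x$ a Poisson process of rate $N$ on $[0,t]$. Mark each point with a uniform rank in $\{1,\dots,N\}$ and with an independent copy of the path $(x+S^1_r)_{r\le t}$. Suppose that a point occurs at a colonised site which holds an individual of that rank. This individual then leaves along the path, and follows it until it is removed or finds itself on a colonised site. With the births and deaths added, this constructs the process up to time $t$.

Say that $\beta$ marked points \emph{link} $x$ to $y\ne x$ if all their paths visit $y$, one of the points is attached to $x$, and the others are attached to sites at distance at least $|x-y|$ from $y$. Each site $y\notin I$ with $T(y)\le t$ is colonised by means of $\beta$ points, and distinct sites use distinct points. The nearest of their sources is linked to $y$ and was colonised earlier. So $y$ is joined to $I$ by a chain of links that use disjoint sets of points.

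If this chain has $n$ links, it contains at least $n$ actual jumps at increasing times, each starting where the previous one ended. The total jump rate out of a site is at most $N$. So the expected number of such sequences of $n$ jumps starting from $I$ is at most $|I|(Nt)^n/n!$. With probability tending to one, the chains therefore have at most $n_*:=\lceil3Nt\rceil$ links.

Among $n$ steps that add up to $z$, one has length at least $|z|/n$. Hence $J^{*n}(z)\le\mathcal J_0n^{1+d+\alpha}|z|^{-d-\alpha}$, and a path makes the displacement $z$ with probability at most $t^C|z|^{-d-\alpha}$. Taking the mean number of $\beta$-tuples of points gives
\[
\PP(x\text{ is linked to }y)\le t^C|x-y|^{-q}.
\]

Let $P_n(x)$ be the probability that $0$ is joined to $x$ by at most $n$ disjoint links, and let $V_n:=\sum_xP_n(x)$, so that $V_0=1$. One of these links has length at least $|x|/n$. For a marked Poisson process, the probability that increasing events occur on disjoint sets of points is at most the product of their probabilities \cite{vdB}. (Our events have finite witnesses, so the inequality extends from bounded regions by monotone convergence.) Splitting the chain at the long link, we obtain for $x\neq0$
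\[
P_n(x)\le B_n|x|^{-q},\qquad B_n:=t^Cn^q\sum_{i=0}^{n-1}V_iV_{n-1-i}.
\]
Since also $P_n\le1$, it follows that $V_n\le CB_n^{d/q}$. Thus, for $1\le n\le n_*$,
\[
\log V_n\le C_2\log t+\frac dq\max_{i<n}\big(\log V_i+\log V_{n-1-i}\big).
\]
Let $\nu\in(0,1]$ satisfy $2^{1-\nu}d<q$. Since $(i+1)^\nu+(n-i)^\nu\le2^{1-\nu}(n+1)^\nu$, induction gives
\[
\log V_n\le K(n+1)^\nu,\qquad K:=\frac{C_2\log t}{1-2^{1-\nu}d/q}.
\]
Consequently $\log B_{n_*}\le CKt^\nu$. Moreover $\PP(\rho(t)>\rho(0)+L)\le CB_{n_*}L^{-\alpha\beta}+o(1)$ for $L\ge1$. Hence $\log\rho(t)\le CKt^\nu$ with probability tending to one, where $C$ does not depend on $\nu$.

If $q<2d$, fix $\nu$ strictly between $\log_2(2d/q)$ and $\min(1,\nu_2)$. If $q=2d$, take $\nu=1/\log t$, for which $Kt^\nu\le C(\log t)^2$.
\end{proof}

\subsection{Final argument}

Let $R\ge t$ and $|x|>4R$. If $\rho(t)\le3R$, every individual that is at $x$ at time $t$ began its life outside $x+Q_R$. Apply Proposition \ref{prop:legs} to the single leg that starts at its last entrance into this box, and reverse time as in Lemma \ref{lem:poisson}. If $\sigma$ denotes the exit time of $S$ from $Q_R$, this gives
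\[
u(t,x)\le\PP(\rho(t)>3R)+\EE[e^{-\mu\sigma};\sigma\le t].
\]
By Lemma \ref{lem:tail}, the last term is at most $CtR^{-\alpha}$ if $\mu=0$, and at most $CR^{-\alpha}$ if $\mu>0$. It tends to $0$ for each of the radii in Propositions \ref{prop:up1}--\ref{prop:up3}. For $\mu=0$ we use here \eqref{eq:gamma} in the first region and $\alpha>1$ in the second.

Given $\lambda>0$, take $A$ large in Proposition \ref{prop:up1}. In every region we then have $x^+_\lambda(t)\le4R$ for large $t$. Since $\log_2(2d/q)<1$, all the upper bounds of Theorem \ref{thm:main} are proved.

\section{Proof of the lower bounds in Theorem \ref{thm:main}}\label{sec:lower}

In this section we assume Hypothesis \ref{hyp:V} and work under $\PP_*$.

\subsection{Repeated trials and consequences}

\begin{lem}\label{lem:trials}
Let $(\mathcal F_i)$ be a filtration. For $0\le i<m$, let $E_i\in\mathcal F_i$ and $F_i\in\mathcal F_{i+1}$ satisfy $\PP(E_i)\ge a$, and $\PP(F_i\mid\mathcal F_i)\ge q>0$ on $E_i$. Then $\PP(\bigcup_iF_i)\ge a-\frac1{qm}$.
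\end{lem}

\begin{proof}
Let $U_i$ be the event that none of $F_0,\dots,F_{i-1}$ occurs. The events $U_i\cap F_i$ are disjoint, so
\[
1\ge\sum_i\PP(U_i\cap F_i)\ge q\sum_i\PP(U_i\cap E_i)\ge qm\Big(a-\PP\Big(\bigcup_iF_i\Big)\Big).\qedhere
\]
\end{proof}

Take $E_i=\{\eta_{it}(0)\ge\beta\}$, and let $F_i$ be the event that $x$ holds at least $\beta$ individuals at some time in $[it,(i+1)t]$. The lemma and Hypothesis \ref{hyp:V} give
\begin{equation}\label{eq:boost}
\PP_*(T(x)\le t)\ge q\quad\Longrightarrow\quad\PP_*\Big(T(x)\le\Big\lceil\frac2{qc_0}\Big\rceil t\Big)\ge\frac{c_0}2 .
\end{equation}
Let $\Theta(L)$ be the least integer $t\ge1$ such that $\PP_*(T(x)\le t)\ge c_0/2$ for all $x\in Q_L$. It is nondecreasing in $L$, and it is finite by \eqref{eq:boost}. Restarting at time $T(x)$ and using Hypothesis \ref{hyp:V} again, we get
\begin{equation}\label{eq:filled}
\PP_*(\eta_t(x)\ge\beta)\ge c_1:=c_0^2/2\qquad\text{for all $x\in Q_L$ and }t\ge\Theta(L).
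\end{equation}
So it suffices to bound $\Theta$ from above.

\subsection{Founding a distant colony}

\begin{prop}\label{prop:rec}
There is a constant $C_*\ge1$ with the following property. Let $\ell,L$ be integers with $C_*\le\ell\le L$, let $\tau\ge1$, and set $\mathcal N:=\ell^d(\ell^dL^{-d-\alpha})^\beta$. Assume one of the conditions
\begin{enumerate}
\item[(a)] $\mathcal N\tau\ge1$;
\item[(b)] $\mu=0$, $\ \mathcal N\Phi(\tau)\ge C_*$ and $\min(\ell,\ell^\alpha)\ge C_*\tau$.
\end{enumerate}
Then $\Theta(L)\le C_*(\Theta(\ell)+\tau)$.
\end{prop}

\begin{proof}
Write $\Theta:=\Theta(\ell)$ and fix $x\in Q_L$. The constant $C_*$ is chosen last, and no other constant depends on it. By \eqref{eq:boost}, it is enough to prove that $\PP_*(T(x)\le C(\Theta+\tau))\ge c$. If $|x|\le2\ell$, then $x$ is the sum of two points of $Q_\ell$, and $\PP_*(T(x)\le2\Theta)\ge c_0^2/4$.

Otherwise the boxes $B:=Q_\ell$ and $B':=x+Q_\ell$ are disjoint. Let $V$ be their common cardinality. Every jump from $B$ to $B'$ has rate at least $\jmath:=\mathcal J_0^{-1}(3L)^{-d-\alpha}$, and $V(V\jmath)^\beta\asymp\mathcal N$. Once a site of $B'$ is colonised, $x$ is colonised within a further time $\Theta$ with probability at least $c_0/2$. So it remains to prove that
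\begin{equation}\label{eq:goal}
\PP_*\big(\text{some site of $B'$ is colonised by time }\Theta+C\tau\big)\ge c .
\end{equation}
Note that if an individual is lost on a site of $B'$, that site is already colonised.

\paragraph*{Case (a).}
Let $n:=\lceil c_1V/2\rceil$, which is at least $\beta$ for large $C_*$. Let $E_i$ be the event that $B$ holds at least $n$ individuals at time $\Theta+i$. By \eqref{eq:filled}, the expected fraction of occupied sites of $B$ is at least $c_1$, so $\PP_*(E_i)\ge c_1/2$.

On $E_i$, select $n$ individuals in $B$. For each of them and each $y\in B'$, consider the event that, during the next unit of time, its clock orders one jump to $y$ and nothing else. This has probability at least $\pi:=e^{-1-\mu}\jmath$. After an independent thinning, the probability is exactly $\pi$, and we then say that the individual picks $y$. Different individuals pick independently, and $V\pi\le1/e$.

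Let $Z$ be the number of sites of $B'$ that are picked at least $\beta$ times. These sites are colonised by the end of the unit of time. We have
\[
\EE Z\ge V\binom n\beta\pi^\beta(1-\pi)^n\ge c\mathcal N,\qquad
\EE Z^2\le\EE Z+V^2\binom n\beta^2\pi^{2\beta}\le\EE Z+C(\EE Z)^2 .
\]
Thus $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\ge c\min(1,\mathcal N)\ge c/\tau$. Lemma \ref{lem:trials} with $m=\lceil C\tau\rceil$ gives \eqref{eq:goal}.

\paragraph*{Case (b), the supply of migrants.}
We count time from $\Theta$ onwards. By Lemma \ref{lem:tail}, for large $C_*$,
\begin{equation}\label{eq:confine}
\PP(S^*_{2\tau}>\ell/2)\le1/4 .
\end{equation}
Split the rate of each jump from $B$ to $B'$ into $\jmath$ and a remainder, and call the jumps of the first kind \emph{marked}. Marked jumps occur at total rate $\jmath V\sum_{y\in B}\eta(y)$, and their targets are uniform in $B'$. Let $M$ be their number during $[0,\tau]$, and put $\bar m:=\jmath V^2\tau$.

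By \eqref{eq:confine} we have $Vp_\tau(0)\ge1/2$. Also $G(\tau)\ge\tau p_\tau(0)^{\beta-1}$. Therefore
\[
\bar m^\beta=V(V\jmath)^\beta\,\Phi(\tau)\,\frac{V^{\beta-1}G(\tau)}\tau\ge cC_* ,
\]
so that $\bar m$ is as large as we wish. By \eqref{eq:filled}, $\EE M\ge c_1\bar m$. Moreover $M$ is dominated by a Poisson variable of mean $N\bar m$, so $\EE M^2\le2N^2\bar m^2$. The Paley--Zygmund inequality gives
\begin{equation}\label{eq:supply}
\PP_*(M\ge c_1\bar m/2)\ge c_2:=\frac{c_1^2}{8N^2}.
\end{equation}

\paragraph*{Case (b), decoupling the migrants.}
View $B'$ as a discrete torus. Let $W^1,W^2,\dots$ be independent walks with jump rates $J$, started uniformly in $B'$ and projected on this torus. Each is stationary and reversible. We build the process so that the $i$-th marked jump, occurring at time $r_i$, has target $W^i_{r_i}$. The individual then uses the increments of $W^i$ until it leaves $B'$ or is lost. The time $r_i$ and the history before it are independent of $W^i$, so this construction has the correct law.

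Call $W^i$ \emph{confined} if, before projection, it stays in $B'$ during $[0,2\tau]$. Suppose that $\beta$ confined walks with indices at most $M$ are on the same site at some time in $[\tau,2\tau]$. The corresponding individuals are distinct, because they do not leave $B'$ before time $2\tau$. Either one of them has been lost in $B'$, or they are all on that site. In both cases a site of $B'$ has been colonised.

\paragraph*{Case (b), counting the meetings.}
Let $k$ be an integer to be fixed, and set $n:=\lfloor c_1\bar m/2k\rfloor$. For $C_*$ large in terms of $k$, we have $n\ge\max(\beta,c_1\bar m/4k)$. Define
\[
Z:=\sum_{U\subset\{1,\dots,n\},\ |U|=\beta}\ \int_\tau^{2\tau}\one\{\text{the walks $W^i$, $i\in U$, are confined and coincide at time }r\}\,dr .
\]
Given $W^i_r=y\in x+Q_{\ell/2}$, the walk $W^i$ is confined with probability at least $1/2$, by \eqref{eq:confine} and reversibility. Hence $\EE Z\ge cn^\beta\tau V^{1-\beta}$.

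In $\EE Z^2$, the pairs of disjoint sets contribute at most $(\EE Z)^2$. For $1\le i\le\beta$, there are at most $Cn^{2\beta-i}$ pairs $(U,U')$ with $i$ common indices. Take such a pair, with times $r<r'$. The walks of $U$ coincide at time $r$ with probability $V^{1-\beta}$. The $i$ common walks, being confined, must then make equal displacements in $\Z^d$, which has probability at most $p_{r'-r}(0)^{i-1}$. The remaining walks of $U'$ join them with probability $V^{i-\beta}$. Therefore
\[
\frac{\EE Z^2}{(\EE Z)^2}\le1+C\sum_{i=1}^\beta\Gamma_i,\qquad\Gamma_i:=\frac1{n\tau}\int_0^\tau\Big(\frac{Vp_r(0)}n\Big)^{i-1}dr ,
\]
where $C$ depends only on $d$ and $\beta$. Comparing integrands gives $\Gamma_i\le\Gamma_1+\Gamma_\beta$. Moreover $\Gamma_1=1/n\le1$, and
\[
\Gamma_\beta\le\frac{V^{\beta-1}G(\tau)}{n^\beta\tau}\le\frac{Ck^\beta}{\mathcal N\Phi(\tau)}\le1
\]
for $C_*$ large in terms of $k$. Thus $\PP(Z>0)\ge c_3$, where $c_3>0$ does not depend on $k$.

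Now fix $k$ so that $(1-c_3)^k\le c_2/2$, and then fix $C_*$. Divide $W^1,\dots,W^{kn}$ into $k$ independent groups of $n$ walks. With probability at least $1-c_2/2$, some group contains $\beta$ confined walks that meet during $[\tau,2\tau]$. By \eqref{eq:supply}, this event and $\{M\ge kn\}$ occur together with probability at least $c_2/2$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Tuning the parameters $\ell$ and $\tau$}

\paragraph*{Case $d/\beta<\alpha<\alpha_c$.}
Let $Y$ be the inverse function of $X$, so that $\Phi(Y(\ell))=\ell^{\alpha\beta-d}$. By \eqref{eq:doubling},
\begin{equation}\label{eq:Y}
K^{\frac{\alpha\beta-d}{\beta+1}}Y(\ell)\le Y(K\ell)\le K^{\alpha\beta-d}Y(\ell)\qquad\text{for }K\ge1 .
\end{equation}
Fix an integer $K$ such that $Y(K\ell)\ge2C_*Y(\ell)$ for all $\ell$. Take
\[
L=K\ell,\qquad\tau=C_*K^{(d+\alpha)\beta}Y(\ell).
\]
Then $\mathcal N=K^{-(d+\alpha)\beta}\ell^{d-\alpha\beta}$, and \eqref{eq:doubling} gives $\mathcal N\Phi(\tau)\ge C_*$. If $\mu>0$, condition (a) holds. If $\mu=0$, condition (b) holds for large $\ell$, by \eqref{eq:gamma} and because $Y(\ell)=\ell^{1/\gamma+o(1)}$. So Proposition \ref{prop:rec} gives, for large $\ell$,
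\[
\frac{\Theta(K\ell)}{Y(K\ell)}\le\frac12\,\frac{\Theta(\ell)}{Y(\ell)}+C .
\]
Hence $\Theta/Y$ is bounded along the powers of $K$. By monotonicity and \eqref{eq:Y},
\begin{equation}\label{eq:Theta}
\Theta(L)\le CY(L)\qquad\text{for all }L\ge1 .
\end{equation}

\paragraph*{Case $\alpha=d/\beta$.}
For any integer $K\ge2$, condition (a) holds with $L=K\ell$ and $\tau=K^{(d+\alpha)\beta}$. Iterating $n$ times from $\ell_0:=\lceil C_*\rceil$ gives $\Theta(K^n\ell_0)\le(2C_*)^n(\Theta(\ell_0)+\tau)$. With $K=2^n$ we obtain $\Theta(2^{n^2})\le C^n$. Thus $\Theta(L)\le\exp(C\sqrt{\log L})$ for large $L$.

\paragraph*{Case $\alpha<d/\beta$.}
Let $a:=\frac{\beta(d+\alpha)}{d(\beta+1)}<1$. Condition (a) holds with $\ell=\lceil L^a\rceil$ and $\tau=1$. Hence $\Theta(L)\le2C_*\Theta(\lceil L^a\rceil)$ for large $L$. A bounded scale is reached after $O(\log\log L)$ iterations, so $\Theta(L)\le(\log L)^C$ for large $L$.

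\subsection{Conclusion}

Let $x_0$ be a site with $\eta_0(x_0)\ge\beta$, and set $\lambda_0:=\beta c_1/N$. By comparison and \eqref{eq:filled}, $u(t,\cdot)\ge\lambda_0$ on $x_0+Q_L$ whenever $\Theta(L)\le t$. In the three cases above, this holds for large $t$ with
\[
L=cX(t),\qquad L=\exp\big(c(\log t)^2\big),\qquad L=\exp(t^{\nu_1})
\]
respectively, where $\nu_1>0$ is small. These are the required lower bounds on $x^-_\lambda$, and Theorem \ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

We use a block construction based on the limit equation, in the manner of Durrett and Neuhauser \cite{DN}.

\subsection{An invasion property for the lattice equation}

\begin{lem}\label{lem:ode}
There are a Euclidean ball $\mathcal B\subset\Z^d$ centred at $0$, a cube $Q\supset\mathcal B+Q_2$, and numbers $t_0,\mu_0>0$ with the following property. For $\mu\le\mu_0$, the solution of \eqref{eq:pde} in $Q$, with $w=0$ outside $Q$ and $w(0,\cdot)=\frac12\one_{\mathcal B}$, satisfies $w(t_0,\cdot)>\frac35$ on $\mathcal B+Q_2$.
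\end{lem}

\begin{proof}
We first take $\mu=0$ and work on the whole lattice. Choose $t_1$ such that the solution of $w'=f(w)$ with $w(0)=\frac15$ exceeds $\frac45$ at time $t_1$. By Gronwall's lemma, replacing the constant datum $\frac15$ by $\frac15\one_{Q_M}$ changes the value at $(t_1,0)$ by at most $e^{Ct_1}\PP(|S_{t_1}|>M)$. So we can fix an integer $M$ such that $w(r,\cdot)\ge\frac15$ on $x+Q_M$ implies $w(r+t_1,x)>\frac7{10}$.

Let $\|\cdot\|$ be the Euclidean norm and $D:=\sqrt d(M+2)$. Every unit vector $e$ has a coordinate of size at least $d^{-1/2}$. The nearest-neighbour jumps of $S$ in that direction form a simple random walk independent of the other jumps. Hence $\PP(|S_t\cdot e|\le D+1)\to0$ uniformly in $e$. By symmetry, there are $t_2$ and $K$ such that
\[
\PP\big(S_{t_2}\cdot e\le-D-1,\ \|S_{t_2}\|\le K\big)\ge2/5\qquad\text{for every unit vector }e .
\]
Let $\mathcal B$ have radius $\varrho\ge\max(K,K^2)$. Let $\|x\|\le\varrho+D$, and write $x=\|x\|e$. On the event above,
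\[
\|x+S_{t_2}\|^2\le\|x\|^2-2(D+1)\|x\|+K^2\le\varrho^2 ,
\]
where the last inequality follows by convexity from the cases $\|x\|=0$ and $\|x\|=\varrho+D$. Since $f\ge0$, we get $w(t_2,x)\ge\frac12\PP(x+S_{t_2}\in\mathcal B)\ge\frac15$ on $\mathcal B+Q_{M+2}$. Therefore $w(t_0,\cdot)>\frac7{10}$ on $\mathcal B+Q_2$, with $t_0:=t_1+t_2$.

By Gronwall's lemma again, these finitely many values change by less than $\frac1{10}$ when $\mu$ is small and the equation is restricted to a large cube $Q$.
\end{proof}

\subsection{Comparison with oriented percolation}

Fix $\mu\le\mu_0$ and take $N\ge2\beta$. Call a set \emph{half full} if each of its sites holds at least $N/2$ individuals.

For $z\in\Z^d$ and $n\ge0$, use the site clocks to run the process from $\lceil N/2\rceil\one_{z+\mathcal B}$ at time $nt_0$, removing the individuals that leave $z+Q$. Call $(z,n)$ \emph{open} if $z+\mathcal B+Q_2$ is half full at time $(n+1)t_0$. This event depends only on the clocks in $(z+Q)\times(nt_0,(n+1)t_0]$.

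Until some site is full, this auxiliary process is a density dependent Markov chain in finite dimension. By Kurtz's law of large numbers \cite{Kur}, after division by $N$ it converges in probability, uniformly over the time interval, to the solution in Lemma \ref{lem:ode}. That solution stays below $1$, so with high probability no site becomes full. Hence $(z,n)$ is open with probability tending to $1$ as $N\to\infty$.

By comparison, if $z+\mathcal B$ is half full for $\eta$ at time $nt_0$ and $(z,n)$ is open, then $z'+\mathcal B$ is half full at time $(n+1)t_0$ for all $|z'-z|\le2$.

Let $(z_n)$ be any deterministic path with $z_0=0$ and $|z_{n+1}-z_n|\le1$, and let $\mathrm e_1$ be the first coordinate vector. For $m+n$ even, declare both bonds from $(m,n)$ to $(m\pm1,n+1)$ open when $(z_n+m\mathrm e_1,n)$ is open. Being half full is transmitted along open bonds. We use two classical facts.
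\begin{itemize}
\item Given $p<1$ and a range of dependence, a bond percolation with this range dominates independent percolation of parameter $p$, provided that its marginals are close enough to $1$ \cite{LSS}.
\item Let $A_M:=2\Z\cap[-M,M]$. In supercritical oriented bond percolation, the probability of an open path from $A_M\times\{0\}$ to $A_M\times\{2n\}$ converges to $\vartheta_M^2$ as $n\to\infty$. Here $\vartheta_M>0$ is the survival probability from $A_M$, and $\vartheta_M\to1$ as $M\to\infty$. This is the complete convergence theorem combined with self-duality \cite{Dur84,Dur88}.
\end{itemize}
Fix a supercritical $p<1$, and take $N$ large enough for the domination to hold. This choice does not depend on the path $(z_n)$.

\subsection{Conclusion}

Starting from $\beta$ individuals on one site, any given finite set can be made half full within a unit of time with positive probability. Indeed, $b(n)>0$ for $\beta\le n<N$, so the newborns can be sent one at a time to the other sites of the set, and the starting site can be filled last.

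\begin{proof}[Proof of (i)]
First make $\mathcal B$ half full. Then use the percolation with $M=0$ along a path with $z_{2n}=x$, which exists when $|x|\le2n$. Finally, $\beta$ individuals stay at $x$ for a further time $2t_0$ with probability at least $e^{-2\beta(1+\mu)t_0}$. Together these steps give
\begin{equation}\label{eq:linear}
\PP_*(\eta_t(x)\ge\beta)\ge c\qquad\text{for all $t\ge0$ and }|x|\le ct .
\end{equation}
This proves Hypothesis \ref{hyp:V} and the bound $x^-_\lambda(t)\gtrsim t$ for small $\lambda$. By Fatou's lemma, it also gives $\PP(\mathcal I)\ge c_0>0$. The remaining claims follow from Theorem \ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of (ii)]
The upper bounds on $\rho$ are Propositions \ref{prop:up1} and \ref{prop:up2}. For the lower bounds, fix $\delta>0$. Choose $M$ with $\vartheta_M^2>1-\delta$, and an integer $m\ge2/(c_0\delta)$.

Let $\zeta$ be the first time at which some translate $y+\mathcal B+Q_M$ is half full. On $\mathcal I$ there are infinitely many attempts to produce such a translate, each with a fixed positive chance of success. So $\zeta<\infty$ almost surely on $\mathcal I$.

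Let $\Delta$ be the least multiple of $2t_0$ that is at least $\Theta(2L)$. Since $\rho(t)$ is finite for every $t$, we have $\Delta\to\infty$ as $L\to\infty$. Condition on the history up to time $\zeta$, and use the percolation along the constant path at $y$. For large $L$, at each of the times $\zeta+i\Delta$ with $1\le i\le m$, some site of $y+Q_M$ holds at least $\beta$ individuals with probability at least $1-\delta$.

Fix a site $x$ with $|x|=L$. If $|y|+M\le L$, each such occurrence leads to the colonisation of $x$ within time $\Delta$ with probability at least $c_0/2$. Lemma \ref{lem:trials} bounds the probability that all trials fail by $2\delta$. Since $\zeta$ and $y$ do not depend on $L$, we obtain
\[
\limsup_{L\to\infty}\PP\big(\mathcal I\cap\{\rho((m+2)\Delta)<L\}\big)\le2\delta .
\]
If $d/\beta<\alpha<\alpha_c$, take $L=\lfloor\chi X(t)\rfloor$. By \eqref{eq:Y} and \eqref{eq:Theta}, we have $(m+2)\Delta\le t$ for a small $\chi=\chi(\delta)>0$ and all large $t$. If $\alpha>\alpha_c$, then \eqref{eq:linear} and \eqref{eq:boost} give $\Theta(L)\le CL$, and we take $L=\lfloor\chi t\rfloor$. As $\delta$ is arbitrary, the proof is complete.
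\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alf} M. Alfaro. Fujita blow up phenomena and hair trigger effect: the role of dispersal tails. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).

\bibitem{AC} M. Alfaro and J. Coville. Propagation phenomena in monostable integro-differential equations: acceleration or not? \emph{J. Differential Equations} 263 (2017).

\bibitem{AHS} O. Angel, J. Hermon and Y. Shi. The heavy-tailed frog model. arXiv:2608.00399.

\bibitem{vdB} J. van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.} 33 (1996).

\bibitem{BDKT} V. Bezborodov, L. Di Persio, T. Krueger and P. Tkachov. Spatial growth processes with long range dispersion: microscopics, mesoscopics and discrepancy in spread rate. \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{Bis} M. Biskup. Graph diameter in long-range percolation. \emph{Random Structures Algorithms} 39 (2011).

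\bibitem{BC} E. Bouin and J. Coville. Travelling waves in nonlocal reaction-dispersion equations with diffuse L\'evy measures. arXiv:2503.20381.

\bibitem{BCL} E. Bouin, J. Coville and G. Legendre. Sharp exponent of acceleration in general non-local equations with a weak Allee effect. arXiv:2105.09911.

\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997).

\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre. The influence of fractional diffusion in Fisher-KPP equations. \emph{Comm. Math. Phys.} 320 (2013).

\bibitem{CD} S. Chatterjee and P. S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69 (2016).

\bibitem{CGZ} J. Coville, C. Gui and M. Zhao. Propagation acceleration in reaction diffusion equations with anomalous diffusions. \emph{Nonlinearity} 34 (2021).

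\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993).

\bibitem{Dur84} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984).

\bibitem{Dur88} R. Durrett. \emph{Lecture Notes on Particle Systems and Percolation}. Wadsworth \& Brooks/Cole, 1988.

\bibitem{DN} R. Durrett and C. Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22 (1994).

\bibitem{EGGS} R. Ebrahimi, J. Gao, G. Ghasemiesfeh and G. Schoenebeck. Complex contagions in Kleinberg's small world model. arXiv:1408.2159.

\bibitem{Gar} J. Garnier. Accelerating solutions in integro-differential equations. \emph{SIAM J. Math. Anal.} 43 (2011).

\bibitem{GM} J.-B. Gou\'er\'e and R. Marchand. Continuous first-passage percolation and continuous greedy paths model: linear growth. \emph{Ann. Appl. Probab.} 18 (2008).

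\bibitem{GH} C. Gui and T. Huan. Traveling wave solutions to some reaction diffusion equations with fractional Laplacians. \emph{Calc. Var. Partial Differential Equations} 54 (2015).

\bibitem{GZ} C. Gui and M. Zhao. Traveling wave solutions of Allen--Cahn equation with a fractional Laplacian. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).

\bibitem{HF} O. Hallatschek and D. S. Fisher. Acceleration of evolutionary spread by long-range dispersal. \emph{Proc. Natl. Acad. Sci. USA} 111 (2014).

\bibitem{JS} G. S. Jacobs and T. J. Sluckin. Long-range dispersal, stochasticity and the broken accelerating wave of advance. \emph{Theor. Popul. Biol.} 100 (2015).

\bibitem{Kur} T. G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{J. Appl. Probab.} 7 (1970).

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

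\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).

\bibitem{Mol} D. Mollison. The rate of spatial propagation of simple epidemics. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. 3, 1972.

\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel. Effect of noise on front propagation in reaction-diffusion equations of KPP type. \emph{Invent. Math.} 184 (2011).

\bibitem{Tra} P. Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.} 38 (2010).

\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s. Optimal estimates on the propagation of reactions with fractional diffusion. \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\end{thebibliography}
\end{document}
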